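\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bA{{\mathbb A}}
\newcommand\bM{{\mathbb M}}
\newcommand\CH{{\mathcal H}}
\newcommand\CN{{\mathcal N}}
\newcommand\CP{{\mathcal P}}
\newcommand\CW{{\mathcal W}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fS{{\mathfrak S}}
\newcommand\fR{{\mathfrak R}}
\newcommand\al{{\alpha}}
\newcommand\ga{{\gamma}}
\newcommand\la{{\lambda}}
\newcommand\ep{{\varepsilon}}
\newcommand\aff{{\mathrm{aff}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\cInd{\operatorname{c-Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\sig{\operatorname{sig}}
\newcommand\gr{\operatorname{gr}}

\newtheorem{proposition}{Proposition}[subsection]
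\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{Unitary equivalences for all covers of supercuspidal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(J,\rho)$ be a Bushnell--Kutzko cover of a supercuspidal type in a reductive $p$-adic group. We prove that an invariant hermitian form on a smooth representation in the corresponding Bernstein component is positive as soon as it is positive on the $\rho$-isotypic space. Nothing is assumed about the Hecke algebra, and the representation need not be admissible. Consequently, the enveloping $C^*$-algebra of the Hecke algebra is a corner of the full group $C^*$-algebra. We also show, without using any construction of types, that the Hecke algebra of every primitive cover is a twisted extended affine Hecke algebra with its standard involution and trace.
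\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field $F$ of any characteristic. A type $(J,\rho)$ for a Bernstein component $\fR^\fs(G)$ gives an equivalence $V\mapsto V_\rho=\Hom_J(\rho,V)$ between $\fR^\fs(G)$ and the modules over a $*$-algebra $\CH(G,\rho)$, see \cite{BK}. If $V$ is unitary, so is $V_\rho$. The converse is much deeper. It was proved by Barbasch and Moy \cite{BM1,BM2} for the Iwahori subgroup of a split adjoint group, by means of Vogan's signature characters \cite{Vo}.

Barbasch and Ciubotaru \cite[Theorem 1.2.1]{BC} proved the converse for irreducible $V$ when $(J,\rho)$ is a cover of a supercuspidal type $(J_L,\rho_L)$ and three conditions hold. Condition (I) asks that $\CH(G,\rho)$ be, as a Hilbert algebra, an extended affine Hecke algebra with geometric parameters. Condition (II) asks that its finite Hecke subalgebra come from a large compact subgroup, and (III) that its Bernstein subalgebra be the image of $\CH(L,\rho_L)$.

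Ciubotaru \cite{C1} replaced these conditions by a condition on the cocenter. His recent paper \cite{C2} is the closest to ours. It proves the converse, again for irreducible $V$, whenever $\CH(G,\rho)$ is known to be $*$-isomorphic, up to matrix algebras, to a twisted extended affine Hecke algebra. By \cite{AFMO} this includes the Kim--Yu types in odd residue characteristic. For the trivial representation of a chamber stabilizer, Caprace, Lou\'e and Thom \cite{CLT} obtained the transfer at the level of full $C^*$-algebras, by geometric methods.

\subsection{}
We remove conditions (I)--(III), and also the restriction to irreducible representations. Write $\CH=\CH(G)$ for the Hecke algebra of $G$, and $\CH^\fs$ for its summand attached to $\fs=[L,\sigma]$. Let $\fs_L$ be the inertial class of $\sigma$ for $L$. A module over a $*$-algebra is \emph{unitary} if it has a positive definite invariant hermitian form; no boundedness is required.

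\begin{theorem}\label{t:main}
Let $(J,\rho)$ be a $G$-cover of an $\fs_L$-type, and let $e=e_\rho\in\CH^\fs$ be its idempotent.
\begin{enumerate}
\item[(a)] Every self-adjoint idempotent of $\CH^\fs$ is a finite sum $\sum a_i^*a_i$ with $a_i\in e\CH$.
\item[(b)] For every $V\in\fR^\fs(G)$, restriction is a bijection from the invariant hermitian forms on $V$ to those on the $e\CH e$-module $eV$. A form is positive (semi)definite if and only if its restriction is.
\item[(c)] The algebra $e\CH e$ acts by bounded operators on every unitary module, and its enveloping $C^*$-algebra is $eC^*(G)e$. The map $V\mapsto eV$ is a homeomorphism from the unitary dual of $\fR^\fs(G)$ onto that of $e\CH e$.
\end{enumerate}
\end{theorem}

Since $e_\rho\CH e_\rho\cong\End(\rho)\otimes\CH(G,\rho)$, part (b) says in particular that $V$ is unitary if and only if $V_\rho$ is.

\subsection{}
Let $L^1$ be the subgroup of $L$ generated by its compact subgroups. We call $(J_L,\rho_L)$, and its covers, \emph{primitive} if every element of $L^1$ which intertwines $\rho_L$ lies in $J_L$. Equivalently, $\cInd_{J_L}^{L^1}\rho_L$ is irreducible. This is the usual situation for the types which come from compact induction, and it is implied by (III). The first step towards Theorem \ref{t:main} is that, for these covers, the hypothesis of \cite{C2} always holds.

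\begin{theorem}\label{t:structure}
Let $(J,\rho)$ be a primitive cover. There is an isomorphism of Hilbert algebras
$$\CH(G,\rho)\cong\CH(W_\aff,q)\rtimes_\mu\Omega .$$
Here $W_\aff$ is an affine Weyl group, possibly trivial, with real parameters $q_s>1$. The group $\Omega$ is finitely generated and virtually abelian and acts by diagram automorphisms, and $\mu$ is a $2$-cocycle with values in $S^1$. For every parabolic subgroup $P$ with Levi factor $L$, the image of $t_P:\CH(L,\rho_L)\to\CH(G,\rho)$ is a Bernstein subalgebra.
\end{theorem}

Presentations of this kind are known for the types produced by particular constructions, most generally in \cite{AFMO} and \cite{N2}. They rest on a determination of the double cosets which intertwine $\rho$. Our proof does not need one. Heiermann \cite{He} and Solleveld \cite{So} used intertwining operators to describe the endomorphism algebra of Bernstein's progenerator. We use the same operators, but the point here is to identify the involution and the trace which come from $G$. We make no claim that the parameters are geometric.

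\subsection{}
The second step concerns arbitrary idempotents. Let $\fS$ be a finite set of Bernstein components. A \emph{projection} is a self-adjoint idempotent $f$ in some $M_n(\CH^\fS)$. We write $fV$ for $f(V^n)$, and $\rk f$ for the function $V\mapsto\dim fV$ on representations of finite length.

\begin{definition}
A projection $e\in\CH^\fS$ is an \emph{order unit} if, for every projection $f$, there are an integer $k$ and a projection $f'$ with $k\rk e=\rk f+\rk f'$.
\end{definition}

\begin{theorem}\label{t:unit}
A projection $e\in\CH^\fS$ satisfies assertion \textup{(a)} of Theorem \ref{t:main}, with $\fS$ in place of $\fs$, if and only if it is an order unit. In that case it also satisfies \textup{(b)} and \textup{(c)}.
\end{theorem}

The rank-generation condition of \cite{C2} implies that $e$ is an order unit. Thus Theorem \ref{t:unit} also extends the criterion of \cite{C2} from irreducible representations to all smooth ones, whether or not the type is a cover.

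For primitive covers, the proof of Theorem \ref{t:main} uses only published results. For an imprimitive cover it needs one more input, namely that the same component has \emph{some} primitive cover. This is in \cite{KY,Fi} when $G$ is tame and $p$ does not divide the order of the Weyl group. In general we quote it from the recent preprints of Nie \cite{N1,N2}, see section \ref{s:existence}.

\subsection{}
In section \ref{sec:2} we realize the Hecke algebra on functions on $N\backslash G$, as is done for the Iwahori subgroup in \cite{HKP}, and compute the intertwining operators in an orthonormal basis. In section \ref{sec:3} we show that the cover determines an alcove, and we recognize Lusztig's periodic module \cite{Lu}. Section \ref{sec:4} shows that primitive covers give order units. Theorem \ref{t:unit} is proved in section \ref{sec:5}, where signature characters are combined with real algebraic geometry. Section \ref{sec:6} completes the proof of Theorem \ref{t:main}.

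\section{Covers and intertwining operators}\label{sec:2}

In sections \ref{sec:2}--\ref{sec:4}, $(J,\rho)$ is a primitive cover. Parabolic induction $\Ind_P^G$ and Jacquet modules $V_P$ are normalized, and $\Delta_P$ is the modulus character.

\subsection{}\label{s:covers}
Let $A_L$ be the split center of $L$, let $\CN=N_G(L)$, and let $\CP$ be the set of parabolic subgroups with Levi factor $L$. Let $\Sigma$ be the set of reduced roots of $A_L$, and $\Sigma(P)$ those which occur in $P$. For $\ga\in\Sigma$, $N_\ga$ is the unipotent group attached to the positive multiples of $\ga$.

For every $P=LN\in\CP$ we have $J=(J\cap N)J_L(J\cap\bar N)$, and $\rho$ is the extension of $\rho_L$ which is trivial on $J\cap N$ and $J\cap \bar N$. By the uniqueness of these decompositions, $J\cap N\cap N'$ is the product of the groups $J\cap N_\ga$ that it contains. We normalize the Haar measures on $G$, $L$, $N\cap N'$ so that the intersections with $J$ have volume $1$.

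Fix a unit vector in the space of $\rho$, and let $e\in\CH(J)$ and $e_L\in\CH(J_L)$ be the corresponding minimal self-adjoint idempotents. If $e_K$ denotes the normalized Haar measure of a compact group $K$, then $e=e_{J\cap N}e_Le_{J\cap\bar N}$. Put
$$H=e\CH e,\qquad A=e_L\CH(L)e_L,\qquad \tau(h)=h(1)/e(1).$$
Then $H\cong\CH(G,\rho)$ and $A\cong\CH(L,\rho_L)$ as Hilbert algebras, and $eV\cong V_\rho$. We use the following properties of covers \cite[7.9, 8.3, 8.5]{BK}.
\begin{enumerate}
\item[(C1)] For every smooth $V$ and every $P\in\CP$, the map $eV\to e_LV_P$ is bijective.
\item[(C2)] $(J,\rho)$ is an $\fs$-type, so that $\CH e\CH=\CH^\fs$.
\item[(C3)] For a Levi subgroup $M\supset L$, the pair $(J\cap M,\rho)$ is an $M$-cover of $(J_L,\rho_L)$, and $(J,\rho)$ is a $G$-cover of it.
\end{enumerate}
We also note that, for a parabolic subgroup $MU$ with $M\supset L$,
\begin{equation}\label{e:cell}
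\CN\cap UM\bar U\subset M .
\end{equation}
Indeed, let $n=um\bar u\in\CN$ and $a\in A_M$, and put $a'=nan^{-1}\in L$. Comparing the $M$-components in $na=a'n$ gives $a'=a$.

The algebra $e_L\CH(\CN)e_L$ is graded by $\CN/L^1$, and primitivity means that its identity component is $\bC e_L$. So every nonzero homogeneous element is a multiple of a unitary one, and the components have dimension at most one. Let $\CW$ be the group of homogeneous unitary elements, and put
$$W=\CW/S^1\subset\CN/L^1 .$$
The group $\CW$ contains $ze_L$ for $z\in A_L$; we write $z$ for this element. The group $\CN/L^1$ is an extension of the finite group $\CN/L$ by the lattice $L/L^1$. It therefore acts faithfully and properly by isometries on an affine space $\bA$ under $\fa=X_*(A_L)\otimes\bR$. We let $l\in L$ act as the translation by $v_L(l)$, where $\langle\chi,v_L(l)\rangle=\log|\chi(l)|$. The maps $v_M:M\to\fa_M$ are defined in the same way.

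\subsection{}\label{s:module}
For $n\in\CN$, let $\la(n):C_c^\infty(N\backslash G)\to C_c^\infty(nNn^{-1}\backslash G)$ be the left translation, multiplied by the positive constant which makes it unitary. Integration over $N$ identifies $(\CH e)_P$ with $(C_c^\infty(N\backslash G)e,\la)$. Put
$$\bM_P=\la(e_L)\,C_c^\infty(N\backslash G)\,e .$$
This is a unitary right $H$-module, and $b\in\CW$ gives a unitary $H$-map $\la(b):\bM_P\to\bM_{bP}$. Let $\delta^P\in\bM_P$ be the function supported on $NJ$ with $\delta^P(uj)=e(1)^{-1/2}e(j)$, and set
$$\delta^P_b=\la(b)\,\delta^{b^{-1}P},\qquad b\in\CW .$$

\begin{lemma}\label{l:basis}
The map $h\mapsto\delta^Ph$ is a bijection $H\to\bM_P$. As $b$ runs over representatives of $W$, the $\delta^P_b$ form an orthonormal basis of $\bM_P$.
\end{lemma}

\begin{proof}
The first claim is (C1) for $V=\CH e$. For the second, decompose the $L$-module $C_c^\infty(N\backslash G)e$ according to $P\backslash G/J$. By \eqref{e:cell}, the double cosets $PnJ$, $n\in\CN/L$, are distinct. A function in the summand for $PJ=NL(J\cap\bar N)$ is determined by its restriction to $L$, and $\varphi\mapsto\la(\varphi)\delta^P$ identifies $\CH(L)e_L$ with this summand. The summand for $PnJ$ is obtained by applying $\la(n)$ to the corresponding summand for $n^{-1}Pn$. Hence the $\delta_b^P$, which are unit vectors with disjoint supports, span the part of $\bM_P$ supported on $P\CN J$.

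Let $Y$ be the sum of the remaining summands, and let $\sigma'$ be irreducible in $\fs_L$. By Frobenius reciprocity, (C1) and the geometric lemma \cite[2.12]{BZ},
$$\dim\Hom_L((\CH e)_P,\sigma')=\dim e\Ind_P^G\sigma'=\sum_{n\in\CN/L}\dim e_L({}^n\sigma').$$
The double cosets $PnJ$ account for all of this, so $\Hom_L(Y,\sigma')=0$. As $Y$ is finitely generated, its $\fs_L$-component is zero, and $e_LY=0$.
\end{proof}

The normalized embedding $t_P:A\to H$ is given by $\delta^Pt_P(a)=\la(a)\delta^P$. Call $a\in\CW\cap A$ \emph{$P$-positive} if $l(J\cap N)l^{-1}\subset J$ and $l^{-1}(J\cap\bar N)l\subset J$ for all $l$ in the support of $a$. For such $a$ we have $eae=e_{J\cap N}ae$, and therefore
\begin{equation}\label{e:positive}
t_P(a)=\Delta_P(a)^{-1/2}eae=\Delta_P(a)^{-1/2}e_{J\cap N}\,a\,e_{J\cap\bar N}.
\end{equation}
In particular $t_P(a)^*=t_{\bar P}(a^*)$. The Haar measure on $NL\bar N$ is $\Delta_P(l)^{-1}du\,dl\,d\bar u$. So \eqref{e:positive} also shows that the $t_P(a)$, for $P$-positive $a$ with distinct images in $W$, are orthonormal with respect to $\tau$.

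\subsection{}\label{s:rankone}
Let $P_-,P_+\in\CP$ be adjacent, with $\Sigma(P_+)\setminus\Sigma(P_-)=\{\ga\}$, and let $MU$ be the parabolic subgroup which they generate. We write $\bM_\pm$, $\delta^\pm$, $t_\pm$ for the objects attached to $P_\pm$. For $\varphi\in\bM_-$ put
$$I_\ga\varphi(g)=\int_{N_\ga}\varphi(ug)\,du .$$
The integrand has compact support. The result is a possibly infinite, locally finite combination of the $\delta_b^+$. The operator $I_\ga$ commutes with $H$ and with $\la(A)$, and it is adjoint to $I_{-\ga}$. For $b\in\CW$ we have
\begin{equation}\label{e:kappa}
\la(b)I_{\pm\ga}\la(b)^{-1}=\kappa I_{\pm b\ga},\qquad\kappa>0 .
\end{equation}
The constant depends only on $\ga$ and the image of $b$ in $\CN/L$, and by adjointness it is the same for both signs. If $b$ is supported in $M$, then $b^2\in A$, so $\kappa=1$.

The function $I_\ga\delta^-$ is supported in $UM^1J$, and it agrees with $\delta^+$ on $L$. By \eqref{e:cell},
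\begin{equation}\label{e:X}
I_\ga\delta^-=\delta^++\la(X_\ga)\delta^- ,
\end{equation}
where $X_\ga$ is a formal combination of elements of $\CW$ supported in $M^1\setminus L$. These elements act on $\bA$ as reflections, in hyperplanes on which $\ga$ is constant. Restricting the functions to $M$ shows that $X_\ga$ can be computed in $M$, so it depends only on $\ga$. Let $\iota_\ga:\bM_-\to\bM_+$ be the isomorphism $\delta^-h\mapsto\delta^+h$. Omitting $\la$ from the notation, we get
$$I_\ga=\iota_\ga+X_\ga,\qquad \iota_\ga\iota_{-\ga}=1 .$$

If no element of $\CW$ is supported in $M^1\setminus L$, then $X_{\pm\ga}=0$ and $I_\ga I_{-\ga}=1$. For the rest of this subsection assume the contrary. The part of $W$ supported in $M^1$ is then an infinite dihedral group. Choose self-adjoint lifts $r,r'\in\CW$ of two generating reflections, ordered so that $\theta=r'r$ satisfies $\langle\ga,v_L(\theta)\rangle<0$. Then
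$$X_\ga=fr,\quad f\in\bC((\theta)),\qquad X_{-\ga}=f'r,\quad f'\in\bC((\theta^{-1})).$$
To see that the series are one-sided, let $w$ span the top exterior power of $\operatorname{Lie}N_\ga$ inside $\bigwedge\operatorname{Lie}M$. The function $m\mapsto\|m^{-1}w\|$ is bounded below on $N_\ga N_{-\ga}(J\cap M)$, while on the support of $\theta^kr$ it tends to $0$ as $k\to-\infty$.

The coefficients of $f$ and $f'$ are real. Indeed $r_k=\theta^kr$ is self-adjoint, and
$$\langle I_\ga\delta^-,r_k\delta^-\rangle=\langle\delta^-,I_{-\ga}r_k\delta^-\rangle=\langle\delta^-,r_kI_\ga\delta^-\rangle=\langle r_k\delta^-,I_\ga\delta^-\rangle .$$

\begin{lemma}\label{l:j}
Put $d=\theta-\theta^{-1}$. Then $df$ and $df'$ are Laurent polynomials, and $df+df'=0$. Regarding $f$ as a rational function, we have
$$I_\ga I_{-\ga}=j(\theta):=1+f(\theta)f(\theta^{-1}),\qquad\text{and}\qquad j(0)=1 .$$
\end{lemma}

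\begin{proof}
Since $I_\ga$ commutes with $\theta$, the operator $dfr=\theta X_\ga-X_\ga\theta=\iota_\ga\theta-\theta\iota_\ga$ takes $\delta^-$ into $\bM_+$. So $df$ is a Laurent polynomial, and similarly so is $df'$. The modules $\bM_\pm$ are free over $\bC[\theta^{\pm1}]$, and we may now regard $I_{\pm\ga}$ as $\bC(\theta)$-linear maps between the spaces $\bC(\theta)\otimes\bM_\pm$. The nonzero operator $Y=I_\ga r=rI_{-\ga}$ is semilinear for $\theta\mapsto\theta^{-1}$. On $\bM_+$,
$$1=(I_\ga-fr)(I_{-\ga}-f'r)=I_\ga I_{-\ga}+f(\theta)f'(\theta^{-1})-(f+f')Y .$$
Separating the linear and the semilinear parts gives $f'=-f$ in $\bC(\theta)$, and the formula for $I_\ga I_{-\ga}$.

To find $j(0)$ we may assume $G=M$, by (C3). The following computation is a rank one version of Opdam's generating function for the trace \cite{Op}. Identify $H$ with $\End_H(\bM_+)$ by means of $\delta^+$. Then $t_+(a)=a$ and $t_-(a)=\iota_\ga a\iota_{-\ga}$, so that
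\begin{equation}\label{e:tminus}
t_-(\theta^{-n})=j\theta^{-n}-(j-1)\theta^n+(\theta^{-n}-\theta^n)fY .
\end{equation}
We have $dY\in H$. For $c\in\bC[\theta^{\pm1}]$, the element $cd^2Y=[\theta,cdY]$ has trace zero.

Some power of $\theta$ is a multiple of an element of $A_L$ which contracts $N_\ga$. So $\theta^k$ is $P_+$-positive for all large $k$. These $\theta^k$ are orthonormal, and $\tau(\theta^k)=0$. Now fix $c\in d^3\bC[\theta^{\pm1}]$, multiply \eqref{e:tminus} on the left by $c\theta^n$ with $n$ large, and apply $\tau$. Since $t_-(\theta^{-n})=t_+(\theta^n)^*$, the left side gives the constant term of $c$. The right side gives $\tau(cj)$. The functional $\tau$ extends continuously to $\bC((\theta))$, in which $d^3\bC[\theta^{\pm1}]$ is dense. So $\tau(cj)$ is the constant term of $c$ for all $c\in\bC((\theta))$. In particular $j\ne0$, and the constant term of $j^{-1}$ is $\tau(1)=1$.

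Finally, $I_{\pm\ga}$ specialize to the standard intertwining operators. So $j^{-1}$ is, up to a positive constant, Harish-Chandra's $\mu$-function for the supercuspidal class $\fs_L$ of the maximal Levi subgroup $L$ of $M$. By a theorem of Silberger (\cite[Theorem 1.6]{Si}, see also \cite[\S1]{He}), this function is, in a suitable coordinate $x$, a nonzero constant times at most two factors
$$\frac{(1\pm x)(1\pm x^{-1})}{(1\pm ax)(1\pm ax^{-1})},\qquad a>0 .$$
It therefore has finite nonzero limits at $0$ and $\infty$. Hence $j(0)=1$.
\end{proof}

\subsection{}
An affine function $\al$ on $\bA$ has a gradient $\nabla\al\in\fa^*$. If $\nabla\al\neq0$, we write $r_\al$ for the reflection in the zero set of $\al$.

\begin{proposition}\label{p:formula}
There is a $W$-stable set $\Phi=-\Phi$ of affine functions with gradients in $\Sigma$, with the following properties.
\begin{enumerate}
\item[(i)] For $\al\in\Phi$, the reflection $r_\al$ lies in $W$. Attached to it are a number $a_\al>0$ and a lift $\dot r_\al\in\CW$ with $\dot r_\al^2=1$. For $b\in\CW$ we have $a_{b\al}=a_\al$ and $\dot r_{b\al}=b\dot r_\al b^{-1}$.
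\item[(ii)] $\Phi=\Phi^+\sqcup-\Phi^+$. Among the elements of $\Phi$ with a given gradient, $\Phi^+$ consists of those which are greater than or equal to a certain one.
\item[(iii)] For all adjacent $P_-,P_+$ and all $b\in\CW$,
\begin{equation}\label{e:I}
I_\ga\delta_b^-=\delta_b^++\sum_{\al\in b\Phi^+,\ \nabla\al=\ga}a_\al\,\delta^+_{\dot r_\al b}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply the two equations \eqref{e:kappa} and use $j(0)=1$ for $\ga$ and for $b\ga$. This gives $\kappa=1$ in all cases. Hence $bX_\ga b^{-1}-X_{b\ga}=\iota_{b\ga}-b\iota_\ga b^{-1}$ is a finite sum.

Consider the two-sided formal sum $Z_\ga=X_\ga+X_{-\ga}$. It commutes with $\theta$, because $df+df'=0$. So $bZ_\ga b^{-1}-Z_{b\ga}$ is a finite sum of parallel reflections which commutes with $b\theta b^{-1}$, and it must vanish. Each nonzero term of $Z_\ga$ can be written uniquely as $a\dot r$ with $a>0$ and $\dot r\in\CW$. We have $\dot r^2=1$, since the coefficients are real. These terms define $\Phi$, and (i) holds.

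Suppose $f\neq0$. Let $k_0$ be the lowest exponent in $f$, and $k_1$ the highest exponent in $f'$. The function $j-1=-f(\theta)f'(\theta^{-1})$ has order $k_0-k_1$ at $0$, so $k_0>k_1$. Thus $X_\ga$ consists exactly of the terms $\theta^kr$ of $Z_\ga$ with $k\ge k_0$. Let $\Phi^+$ be the set of $\al$ such that $r_\al$ occurs in $X_{\nabla\al}$. This gives (ii). Formula \eqref{e:I} follows from \eqref{e:X} for $b^{-1}\ga$ by applying $\la(b)$.
\end{proof}

\section{The Hecke algebra of a primitive cover}\label{sec:3}

\subsection{}
The reflections $r_\al$ generate an affine Weyl group $W_\aff$, normal in $W$, whose walls are the zero sets of the roots $\al\in\Phi$. The closure of every alcove contains a special point, that is, a point lying on a wall of every direction \cite[V, \S3]{Bo}. The set $\Phi^+$ selects a strip between two consecutive walls in each direction. We have to show that these strips meet. For $p\in\bA$, let $\Phi_p$ be the set of roots vanishing at $p$.

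\begin{lemma}\label{l:local}
Suppose that $p$ is special, or that $\al(p)\ge0$ for all $\al\in\Phi^+$. Then $\Phi^+\cap\Phi_p$ is a positive system in $\Phi_p$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\fa^*$ be a plane spanned by gradients of elements of $\Phi_p$. Number the elements of $\Phi_p$ with gradient in $\Pi$ in angular order, as $\al_i$ with $i\in\mathbb Z/2m$. Write $\ga_i$, $\dot r_i$, $a_i$ for the objects attached to $\al_i$. Then $\al_{i+m}=-\al_i$ and $r_i\al_{i+1}=-\al_{i-1}$. By Proposition \ref{p:formula}(i), neither $\varrho=\dot r_{i+1}\dot r_i$ nor $a_{i+1}a_i$ depends on $i$. Put $\ep_i=1$ if $\al_i\in\Phi^+$, and $\ep_i=0$ otherwise. Choose the numbering so that $\ep_m=0$, and hence $\ep_0=1$.

There are $P,P'\in\CP$ such that $\Sigma(P')\setminus\Sigma(P)$ consists of the roots in an open half-plane of $\Pi$ containing $\ga_1,\dots,\ga_m$. They are joined by two minimal galleries, which cross these roots in opposite orders. Along either gallery the operators $I_\ga$ compose to the integral over $\bar N\cap N'$, with the same measure. We apply both products to $\delta^P$ and compare the coefficients of $\delta^{P'}_\varrho$. By \eqref{e:I}, each is a sum over paths starting at $1$. At the step $\ga$, a path either stays at $b$, or moves to $\dot r_\al b$ with $\al\in b\Phi^+$ and $\nabla\al=\ga$.

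Consider the linear part of a product of some of $r_1,\dots,r_m$. If the reflections are applied in increasing order of the indices, it is that of $\varrho$ only for the pairs $(i,i+1)$. If they are applied in decreasing order, this happens only for the pair $(m,1)$.

A path ending at $\varrho$ uses only walls through $p$. If $p$ is special, all available gradients are among the $\ga_i$. So the path has two moves, and two nonparallel reflections whose product fixes $p$ both fix $p$. In the other case, a move takes $bp$ to $bp-\al(bp)\ga^\vee$ with $\al(bp)\ge0$. The vectors $\ga^\vee$ lie in an open half-space, and the total displacement is zero. So every $\al(bp)$ vanishes.

The pair $(i,i+1)$ occurs when $\al_i$ and $r_i\al_{i+1}=-\al_{i-1}$ are in $\Phi^+$. The pair $(m,1)$ occurs when $\al_m$ and $r_m\al_1=\al_{m-1}$ are in $\Phi^+$. Therefore
$$\sum_{i=1}^{m-1}\ep_i(1-\ep_{i-1})=\ep_m\ep_{m-1}=0 .$$
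(For $m=3$ the first equality is a form of the quadratic relation of Fomin and Kirillov \cite{FK}.) So $\ep_0,\dots,\ep_m$ is nonincreasing. This says that $\Phi^+$ cuts out a positive system in $\{\al_i\}$.

It follows that $\Phi^+$ contains every element of $\Phi_p$ which is a positive combination of two elements of $\Phi^+\cap\Phi_p$. Choose a positive system $\Psi\subset\Phi_p$ with $\Psi\cap\Phi^+$ as large as possible. Its simple roots lie in $\Phi^+$. Every other root of $\Psi$ is a positive combination of a simple root and a root of $\Psi$ of smaller height. By induction $\Psi\subset\Phi^+$.
\end{proof}

\begin{proposition}\label{p:alcove}
$\Phi^+$ is the set of roots which are positive on an alcove $C$.
\end{proposition}

\begin{proof}
Sum $\min(\al(x),0)^2$ over the finitely many $\al\in\Phi^+$ which are smallest for their gradient. This function of $x$ attains its minimum at some point $p$. Suppose the minimum is positive, and let $\beta_i$ be the roots in the sum with $\beta_i(p)<0$. Then $\sum|\beta_i(p)|\nabla\beta_i=0$. The open set where all $\beta_i$ are negative is nonempty, so it contains an alcove. Hence there is a special point $v$ with all $\beta_i(v)\le0$. The functions $\beta_i-\beta_i(v)$ are roots, they lie in $\Phi^+\cap\Phi_v$, and they satisfy a positive linear relation. This contradicts Lemma \ref{l:local}.

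So all of $\Phi^+$ is nonnegative at $p$. By the lemma again, there is $\xi\in\fa$ such that all of $\Phi^+$ is positive at $p+\ep\xi$ for small $\ep>0$.
\end{proof}

\subsection{}\label{s:T}
Let $S$ be the set of reflections in the walls of $C$. For $s\in S$ let $\al_s\in\Phi^+$ be the simple root, and put $\dot s=\dot r_{\al_s}$, $a_s=a_{\al_s}$. Let $\CW_C$ be the stabilizer of $C$ in $\CW$, and $\Omega=\CW_C/S^1$.

If $ss'$ has order $m$, then $(\dot s\dot s')^{m-1}\dot s$ is a conjugate of $\dot s$ or of $\dot s'$ which lifts $s'$. By Proposition \ref{p:formula}(i) it equals $\dot s'$. So the $\dot s$ generate a normal subgroup of $\CW$ isomorphic to $W_\aff$, and $\CW=W_\aff\rtimes\CW_C$. We extend the length function $\ell$ accordingly.

For $s\in S$ and $\omega\in\CW_C$, define operators on all the $\bM_P$, written on the right, by
$$\delta_b^PT_\omega=\delta^P_{b\omega},\qquad
\delta_b^PT_s=\begin{cases}\delta^P_{b\dot s}&\text{if }\nabla(b\al_s)\in\Sigma(P),\\
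\delta^P_{b\dot s}+a_s\delta^P_b&\text{otherwise.}\end{cases}$$
They commute with $\la(\CW)$. The operator $T_\omega$ is unitary, $T_s$ is self-adjoint, and $T_s^2=1+a_sT_s$.

\begin{lemma}\label{l:T}
Each of these operators is the action of a unique element of $H$, the same for all $P$.
\end{lemma}

\begin{proof}
We first show that they commute with $I_\ga$. For $T_\omega$ this is clear from \eqref{e:I}. For $T_s$ we test on $\delta_b^-$. Put $\beta=\nabla(b\al_s)$, and note that $b\Phi^+$ and $bs\Phi^+$ differ only in $\pm b\al_s$.

If $\beta\ne\pm\ga$, the sums in \eqref{e:I} for $b$ and $b\dot s$ run over the same roots $\al$. The conditions $\beta\in\Sigma(P_-)$, $\beta\in\Sigma(P_+)$ and $r_\al\beta\in\Sigma(P_+)$ are equivalent, and the claim follows.

If $\beta=\ga$, abbreviate $\delta_b^\pm$ to $b$ and $a_s$ to $a$. Then $I_\ga b=b+ab\dot s+y$ and $I_\ga(b\dot s)=b\dot s+y\dot s$, where $y$ collects the terms with $\al\ne b\al_s$. On the side of $P_+$ we have $yT_s=y\dot s+ay$. Both $I_\ga(bT_s)$ and $(I_\ga b)T_s$ are then equal to
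$$ab+(1+a^2)b\dot s+ay+y\dot s .$$
If $\beta=-\ga$, then $\delta_b^-=\delta^-_{b\dot s}(T_s-a)$, and we use the previous case and the quadratic relation.

Let $T$ be one of the operators. Fix $P$, and choose $h\in H$ with $\delta^PT=\delta^Ph$. The difference $T-h$ commutes with all $I_\ga$ and $\la(b)$, and it acts termwise on locally finite sums. By \eqref{e:X}, if it kills $\delta^-$, then it kills $\delta^+$. So it kills every $\delta^{P'}$, and then every $\delta_b^{P'}$.
\end{proof}

We use the same names for these elements of $H$. Since $\bM_P$ is a faithful unitary module, $T_s^*=T_s$ and $T_\omega^*=T_\omega^{-1}$ in $H$.

Write $b\in\CW$ as a product of elements of $\CW_C$ and of exactly $\ell(b)$ elements $\dot s$, and let $T_b$ be the corresponding product in $H$. Fix $y\in C$. The roots $b'\al_s$ which are met in computing $\delta^PT_b$ are positive at $y$ and negative at $by$. Hence
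\begin{equation}\label{e:Tb}
\delta^PT_b=\delta^P_b\qquad\text{if }\langle\ga,by-y\rangle\le0\text{ for all }\ga\in\Sigma(P).
\end{equation}
Such a $P$ always exists, so $T_b$ does not depend on the chosen expression. For arbitrary $P$, the vector $\delta^PT_b$ is $\delta_b^P$ plus terms of smaller length. By Lemma \ref{l:basis}, the $T_b$, for $b$ modulo $S^1$, form a basis of $H$.

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:structure}]
Define $q_s>1$ by $a_s=q_s^{1/2}-q_s^{-1/2}$, and let $\mu$ be a cocycle for the extension $\CW_C$ of $\Omega$. By section \ref{s:T}, the elements $q_s^{1/2}T_s$ and $T_\omega$ define a $*$-isomorphism $\CH(W_\aff,q)\rtimes_\mu\Omega\to H$. By \eqref{e:Tb}, $t_P(a)=T_a$ when $a\in\CW\cap A$ and $\langle\ga,v_L(a)\rangle\le0$ for all $\ga\in\Sigma(P)$. These elements and their inverses generate $t_P(A)$, which is thus a Bernstein subalgebra.

It remains to compare $\tau$ with the standard trace $\tau_0$, for which the $T_b$ are orthonormal. Let $\varpi$ be a uniformizer of $F$, and fix $k$ large. Then $\chi(\varpi)^k$ is $P$-positive for every $P$-dominant $\chi\in X_*(A_L)$. Given $b$, choose $P$ as in \eqref{e:Tb}. We can choose $z=\chi(\varpi)^k$ of this form so that $z^{-1}b$ lies in a finite subset of $W$ independent of $b$. Then $T_b=t_P(z)h$, where $\delta^Ph=\delta^P_{z^{-1}b}$. The element $h$ is supported in a fixed compact set, and $t_P(z)$ is supported on $JzJ$. So $\tau(T_b)=0$ for all but finitely many $b\in W$.

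It follows that $\tau=\tau_0(c\,\cdot)$ for some $c\in H$, and $c$ is central because $\tau$ is a trace. The Bernstein center of $G$ acts on Jacquet modules through that of $L$ \cite[2.4]{BDK}. Applied to $\CH e$, this gives $c\in t_P(A)$, say $c=\sum c_at_P(a)$. Take $z\in A_L$ sufficiently contracting on $N$. Then
$$c_a=\tau_0(T_{za}^*\,c\,T_z)=\tau\bigl(t_P(za)^*t_P(z)\bigr).$$
By the orthonormality in section \ref{s:module}, $c=1$.
\end{proof}

\section{Rank functions}\label{sec:4}

We show that $e$ is an order unit. Given Theorem \ref{t:structure}, this can be deduced from \cite[Theorem 5.4]{C2}, which builds on \cite{CH}. We give a direct proof.

\subsection{}
The first lemma uses the method of He and Nie \cite{HN}.

\begin{lemma}\label{l:HN}
Modulo commutators, $H$ is spanned by the $T_b$ for which there is $y\in\bar C$ such that $\nu=by-y$ is fixed by the linear part of $b$.
\end{lemma}

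\begin{proof}
We use induction on $\ell(b)$. Call $\dot sb\dot s$ a shift of $b$ if $\ell(sb)<\ell(b)$ or $\ell(bs)<\ell(b)$. Then $\ell(sbs)\le\ell(b)$, and $T_b\equiv T_{\dot sb\dot s}$ modulo commutators and terms of length less than $\ell(b)$. So we may assume that all iterated shifts of $b$ have length $\ell(b)$. They are then finite in number. Replace $b$ by one of them, and choose $y\in\bar C$, so that $|by-y|$ is minimal.

The gradient of $x\mapsto\frac12|bx-x|^2$ at $y$ is $g=(y-by)+(y-b^{-1}y)$. Suppose that $s\in S$ fixes $y$ and $\langle\nabla\al_s,g\rangle>0$. Then $\al_s(by)+\al_s(b^{-1}y)<0$, so $\dot sb\dot s$ is a shift. Passing to it keeps $|by-y|$ and replaces $g$ by $sg$. After finitely many such steps, $y-\ep g\in\bar C$ for small $\ep>0$. Minimality now gives $g=0$, which is the assertion.
\end{proof}

For $y\in\bar C$, the $T_b$ with $by=y$ span a finite dimensional $*$-subalgebra $H_y$. It has a faithful positive trace, so it is spanned by projections.

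A vector $\nu$ determines a parabolic subgroup $Q_\nu$, whose roots are those with $\langle\ga,\nu\rangle\le0$. Its Levi factor $M_\nu$ is the centralizer of $\nu$. Call $h\in\CH(M_\nu)$ \emph{pure of degree $\nu$} if it is supported in $v_{M_\nu}^{-1}(\nu)$, and $z^{-1}h^n$ is algebraic over $\bC$ for some $n\geq1$ and some $z\in A_{M_\nu}$ with $v_{M_\nu}(z)=n\nu$.

\begin{lemma}\label{l:pure}
Let $b,y,\nu$ be as in Lemma \ref{l:HN}. There is $h$, pure of degree $\nu$, with $\tr(T_b\,|\,V)=\tr(h\,|\,V_{Q_\nu})$ for all $V$ of finite length.
\end{lemma}

\begin{proof}
Write $Q_\nu=Q=MU$. Since its linear part fixes $\nu$, the element $b$ is supported in $M$, and $v_M(b)=\nu$. Apply section \ref{sec:3} to the $M$-cover in (C3), and mark the resulting objects by $M$. The series $X_\ga$ are unchanged, so the alcove $C^M$ contains $C$. Choose $P$ as in \eqref{e:Tb}, using a point of $C$ close to $y$. Then $P\subset Q$, and
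$$\delta^PT_b=\delta^P_b,\qquad \delta^{P\cap M}T_b^M=\delta_b^{P\cap M}.$$
The second equation shows that $T_b^M$ is supported in $v_M^{-1}(\nu)$. The $T^M_{b'}$ with $b'y\in y+\fa_M$ span an algebra, graded by $v_M$. So $z^{-1}(T_b^M)^n\in H_y^M$ when $z\in A_M$ and $v_M(z)=n\nu$. Thus $T_b^M$ is pure.

By (C3) and (C1), $eV\cong e^MV_Q$ naturally in $V$. Let $h'\in H$ be the element whose action corresponds to that of $T_b^M$. Take $V=\CH e$ and integrate over $N\cap M$. This shows that $\delta^Ph'$ is supported on $QJ$, and that its restriction to $M$ is a positive multiple of $\delta_b^{P\cap M}$. The same is true of $\delta_b^P$. An element of $\bM_P$ supported on $QJ$ is determined by its restriction to $M$. Hence $T_b$ is a multiple of $h'$.
\end{proof}

\subsection{}
\begin{proposition}\label{p:unit}
The idempotent $e$ of a primitive cover is an order unit in $\CH^\fs$.
\end{proposition}

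\begin{proof}
Let $f$ be a projection. By (C2), the sum of its diagonal entries has the form $\sum x_iy_i$ with $x_i\in\CH e$ and $y_i\in e\CH$. So $\rk f$ is the trace function of $\sum y_ix_i\in H$. By the two lemmas, there are projections $p_i\in H$ and $c_i\in\bC$ such that
\begin{equation}\label{e:rank}
\dim fV-\sum_ic_i\dim p_iV=\sum_{\nu\neq0}\tr(h_\nu\,|\,V_{Q_\nu})
\end{equation}
for all $V$ of finite length. The sum is finite, and $h_\nu$ is a combination of pure elements of degree $\nu$. After conjugating and collecting terms, we may assume that all $Q_\nu$ contain a fixed minimal parabolic subgroup. Discard those $h_\nu$ which have trace zero on all irreducible representations of $M_\nu$.

Suppose that some term remains. Choose one with $|\nu|$ maximal, put $M=M_\nu$, and choose an irreducible representation $\pi$ of $M$ with $\tr\pi(h_\nu)\ne0$. Evaluate \eqref{e:rank} on
$$V=\Ind_{Q_\nu}^G\bigl(\pi\otimes\exp\langle\xi,v_M\rangle\bigr),\qquad\xi\in\fa_M^*\otimes\bC .$$
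The left side does not depend on $\xi$. By the geometric lemma, $V_{Q_{\nu'}}$ has a filtration with quotients $U_{w,\xi}$, indexed by the double cosets $w\in W_{M_{\nu'}}\backslash W_G/W_M$ of the relative Weyl groups. Let $h$ be pure of degree $\nu'$, with $z$ and $n$ as in the definition. The eigenvalues of $z$ on $U_{w,\xi}$ are constant multiples of $\exp\langle\xi,nw^{-1}\nu'\rangle$. So the function
$$\xi\longmapsto\exp\langle-\xi,w^{-1}\nu'\rangle\,\tr(h\,|\,U_{w,\xi})$$
takes finitely many values. It is continuous, hence constant.

The right side of \eqref{e:rank} is thus a combination of the exponentials $\exp\langle\xi,w^{-1}\nu'\rangle$. Since $|\nu'|\le|\nu|$, the projection of $w^{-1}\nu'$ to $\fa_M$ equals $\nu$ only if $w^{-1}\nu'=\nu$. This forces $\nu'=\nu$ and $w\in W_M$. So the nonconstant function $\exp\langle\xi,\nu\rangle$ has the coefficient $\tr\pi(h_\nu)\ne0$, a contradiction.

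Therefore $\rk f=\sum c_i\rk p_i$. These functions have integer values, so $n\rk f=\sum n_i\rk p_i$ for some integers $n\geq1$ and $n_i$. With $k=\sum|n_i|$,
$$k\rk e-\rk f=(n-1)\rk f+\sum_{n_i>0}n_i\rk(e-p_i)+\sum_{n_i<0}|n_i|(\rk e+\rk p_i).$$
The right side is the rank function of a block diagonal projection.
\end{proof}

\section{Signature characters and sums of squares}\label{sec:5}

In this section $\fS$ is any finite set of Bernstein components.

\subsection{}
We write $\sig$ for the number of positive squares minus the number of negative squares of a hermitian form. The next lemma is Vogan's deformation argument \cite{Vo}, carried over to $p$-adic groups in \cite[\S5]{BM1}. The version for matrix projections is in \cite[\S3]{C2}. We recall the proof.

\begin{lemma}\label{l:sig}
Let $V\in\fR^\fS(G)$ have finite length and a nondegenerate invariant hermitian form. If $f,f'$ are projections with $\rk f=\rk f'$, then $fV$ and $f'V$ are isometric.
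\end{lemma}

\begin{proof}
It is enough to show that $f\mapsto\sig(fV)$ is an integral combination of functions $f\mapsto\dim fV'$. This function is additive on orthogonal sums, and it does not change if $V$ is replaced by $U^\perp/U$ for an isotropic subrepresentation $U$. So it is enough to treat the irreducible constituents of $V$. If $V$ is irreducible and tempered, the form is definite.

Otherwise $V$ is the Langlands quotient of $V_1$, where $V_t=\Ind_Q^G(\pi\otimes t\nu)$ and $\pi$ is tempered. As $V$ is hermitian, the standard intertwining operators give an analytic family of invariant hermitian forms on $V_t$ for $0\le t\le1$, after a possible pole at $0$ is cleared. The forms are nondegenerate for all but finitely many $t$. Let $\gr^kV_t$ be the Jantzen quotients, with their nondegenerate forms, so that $V=\gr^0V_1$.

The projection $f$ acts by an analytic family of self-adjoint idempotents. Hence the Jantzen quotients of $fV_t$ are the spaces $f\gr^kV_t$. The signatures just to the right and just to the left of $t$ are
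$$\sum_k\sig(f\gr^kV_t)\qquad\text{and}\qquad\sum_k(-1)^k\sig(f\gr^kV_t).$$
So $\sig(fV)$ is an integral combination, with coefficients independent of $f$, of the $\sig(f\gr^kV_0)$ and of the $\sig(f\gr^kV_t)$ with $t>0$, $k\geq1$.

The constituents of $V_0$ are tempered. A constituent of the other modules has Langlands data $(\pi',\nu')$ with $|\nu'|<|t\nu|$ \cite[XI.2.13]{BW}. Let $c(\pi)$ be the norm of the real part of the cuspidal support of $\pi$. Then $c(\pi')^2+|\nu'|^2=c(\pi)^2+|t\nu|^2$, so $c(\pi')>c(\pi)$. By the finiteness theorem for discrete series \cite[VIII.1.2]{Wa}, only finitely many values $c(\pi)$ occur for $\fS$. We conclude by descending induction on $c(\pi)$.
\end{proof}

From now on $e\in\CH^\fS$ is an order unit, and $D=e\CH e$. Since $eV\ne0$ for every irreducible $V\in\fR^\fS(G)$, we have $\CH e\CH=\CH^\fS$, and $V=\CH e\otimes_DeV$ for every $V\in\fR^\fS(G)$. An invariant hermitian form on $eV$ extends uniquely to $V$, by
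\begin{equation}\label{e:extend}
\langle x\otimes v,y\otimes w\rangle=\langle y^*xv,w\rangle .
\end{equation}
This preserves nondegeneracy.

\begin{corollary}\label{c:irr}
If $V\in\fR^\fS(G)$ has finite length and an invariant hermitian form is positive definite on $eV$, then it is positive definite on $V$.
\end{corollary}

\begin{proof}
If $k\rk e=\rk f+\rk f'$, then $fV\perp f'V\cong(eV)^k$ by Lemma \ref{l:sig}. The spaces $fV$, for projections $f\in\CH^\fS$, exhaust $V$.
\end{proof}

\subsection{}
Write $d\le d'$ if $d'-d$ is a finite sum of elements $x^*x$ with $x\in D$. We denote the unit of $D$ by $1$. The main point in passing to arbitrary modules is the following.

\begin{proposition}\label{p:arch}
For every self-adjoint $d\in D$ there is $c\in\bR$ with $d\le c$.
\end{proposition}

The proof uses three known results.
\begin{enumerate}
\item[(R1)] A nonsingular hermitian form over a central simple algebra with involution, in characteristic $0$, is torsion in the Witt group if it becomes hyperbolic over every real closure of the fixed field of the center \cite[Theorem 4.1]{LU}.
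\item[(R2)] Let $\mathcal T$ be a preordering of a commutative ring, that is, a subset which contains the squares and is closed under sums and products. If $g$ is positive at every ordering containing $\mathcal T$, then $sg=1+s'$ for some $s,s'\in\mathcal T$ \cite[\S2.5]{Ma}.
\item[(R3)] Let $\mathcal T$ be a finitely generated preordering of a finitely generated commutative $\bR$-algebra $R$. Suppose that the set of real points where $\mathcal T$ is nonnegative is compact. Then for every $r\in R$ there is $c\in\bR$ with $c-r\in\mathcal T$ (\cite{Sch}, \cite[Theorem 6.1.1]{Ma}).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:arch}]
Let $R$ be the self-adjoint part of the center of $\fR^\fS(G)$. By \cite{Be}, it is a finitely generated $\bR$-algebra, and $f\CH f$ is a finite $R$-module for every projection $f\in\CH^\fS$. Let $z_1,\dots,z_l$ generate $R$, and put $t=\sum z_i^2$.

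\smallskip
\emph{Step 1. Every self-adjoint $d\in D$ satisfies $d\le r$ for some $r\in R$.}
There is a relation $d^{2n}=\sum_{i<2n}r_id^i$ with $r_i\in R$. By Hurwitz's identity, the polynomial $x_1^{2n}+\dots+x_{2n}^{2n}-2n\,x_1\cdots x_{2n}$ is a sum of squares. Substitute $\ep d$ for $i$ of the variables, $\ep^{-i}r_i$ for one, and $1$ for the others. For small $\ep>0$, summing over $i$ gives $d^{2n}\le\frac12d^{2n}+r'$ with $r'\in R$. The same identity gives $2nd\le d^{2n}+2n-1$, and the claim follows.

\smallskip
\emph{Step 2. There are $c\in\bR$ and $x_j\in\CH e$ with $(c-t)e=\sum x_j^*x_j$.}
Write $z_ie=\varphi_ie$ with $\varphi_i$ in the abstract group algebra $\bC[G]$. If $\varphi=\sum_k c_kg_k$ with $c_k>0$ and $g_k\in S^1G$, then
$$\Bigl(\sum_k c_k\Bigr)^2-\varphi^*\varphi=\sum_{k<k'}c_kc_{k'}(g_k-g_{k'})^*(g_k-g_{k'}).$$
Apply this to each $\varphi_i$, multiply by $e$ on both sides, and add.

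\smallskip
\emph{Step 3. Let $\fp$ be a prime ideal of $R$, with residue field $K$. Then $c+1-t$ is a sum of hermitian squares in $D\otimes_RK$.}
Choose a projection $f\in\CH^\fS$ with $fx_j=x_j$ for all $j$, and write $k\rk e=\rk f+\rk f'$. Let $E=f_0\CH f_0$, where the projection $f_0\in\CH^\fS$ is so large that $E$ contains $e$, $f$ and the entries of $f'$. Let $\bar E$ be a $*$-simple factor of the semisimple quotient of $E\otimes_RK$, and put $\bar D=e\bar Ee$. The center of $\bar E$ is $K'\otimes_\bR\bC$, where $K'$ is the field of self-adjoint central elements.

We claim that each $x_j^*x_j$ is a sum of hermitian squares in $\bar D$. If $K'$ has no ordering, then $-1$ is a sum of squares, and so is every self-adjoint element. Otherwise $\bar D$ is central simple over $K'(i)$. Consider the nonsingular hermitian right $\bar D$-modules
$$U=\bar D^k,\qquad U'=f(\bar Ee)\perp f'(\bar Ee),$$
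both with the form $x^*y$. Let $\mathbf R$ be a real closure of $K'$. Then $\bar E\otimes_{K'}\mathbf R=\End_{\mathbf R(i)}(V)$, and the involution is the adjoint for a nondegenerate hermitian form on $V$. Under hermitian Morita equivalence, $U\otimes\mathbf R$ and $U'\otimes\mathbf R$ become $(eV)^k$ and $fV\perp f'V$.

By Lemma \ref{l:sig}, these two spaces are isometric for every finite dimensional complex $E$-module $V$ with a nondegenerate invariant form. The algebra $E$ is finitely generated, so its modules of a given dimension are defined by finitely many polynomial equations. For each dimension, the statement is therefore a first order sentence in the language of ordered fields, with parameters in $\bR$. By Tarski's principle it holds over $\mathbf R$.

Thus $U$ and $U'$ are isometric over every real closure of $K'$. In particular they have the same dimension. By (R1) and Witt cancellation, $U^{\perp n}\cong U'^{\perp n}$ for some $n\ge1$. Every value of the form on $U'$, and in particular $x_j^*x_j$, is then a sum of hermitian squares in $\bar D$. This proves the claim.

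The product of the algebras $\bar D$ is the semisimple quotient of $D\otimes_RK$. So $c-t+y$ is a sum of hermitian squares in $D\otimes_RK$, for some self-adjoint nilpotent $y$. As $1-y$ is the square of a self-adjoint element, Step 3 follows.

\smallskip
\emph{Step 4.}
The set $\mathcal T=\{r\in R: r\ge0\text{ in }D\}$ is a preordering, because $R$ is central. Consider an ordering of $R$ which contains $\mathcal T$, and let $\fp$ be its support. Clearing denominators in Step 3 gives
$$u^2(c+1-t)+\sum_{i=1}^mp_id_i\ge0,$$
with $u\in R\setminus\fp$, $p_i\in\fp$, and self-adjoint $d_i\in D$. By Step 1, $d_i^2\le r_i$ for some $r_i\in R$. Then $u^2p_id_i\le\frac1mu^4+\frac m4p_i^2r_i$, and so
$$u^4(c+2-t)+\frac m4\sum_ip_i^2r_i\in\mathcal T .$$
Hence $c+3-t$ is positive at the given ordering.

By (R2), $s(c+3-t)=1+s'$ with $s,s'\in\mathcal T$. At a real point where $s$ and $s'$ are nonnegative we have $t\le c+3$, so these points form a compact set. By (R3), applied to the preordering generated by $s$ and $s'$, every element of $R$ is bounded above by a constant. With Step 1, this proves the proposition.
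\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:unit}]
Let $e$ be an order unit, and let $f\in\CH^\fS$ be a projection. Write $f=xy$, where $x$ is a row of $n$ elements of $f\CH e$, and $y$ is a column of $n$ elements of $e\CH f$. Put
$$g=x^*x+(1-yx)^*(1-yx)\in M_n(D).$$
Since $(1-yx)y=0$, we have $y^*gy=f$. So for (a) it is enough to show that $g$ is a sum of hermitian squares in $M_n(D)$.

Suppose it is not. The elements $a$ for which $a^*a$ is bounded above by a constant form a subalgebra of $M_n(D)$. It contains the matrix units, and it contains $D$ by Proposition \ref{p:arch}. So $1$ is an algebraic interior point of the cone of sums of hermitian squares. By the Hahn--Banach and Krein--Milman theorems, there is a pure state $\phi$ of $M_n(D)$ with $\phi(g)\le0$. Its GNS representation is bounded and irreducible. Hence $R$ acts by scalars, and the representation is finite dimensional. It has the form $(eV)^n$, with $V$ irreducible and $eV$ unitary. By Corollary \ref{c:irr}, $V$ is unitary. Then
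$$\langle gv,v\rangle=\|xv\|^2+\|v-yxv\|^2>0\qquad\text{for }0\ne v\in(eV)^n,$$
which contradicts $\phi(g)\le0$. This proves (a).

Conversely, suppose that (a) holds. For $f\in\CH^\fS$ we get $f=a^*a$, where $a$ is a column of $k$ elements of $e\CH f$. Then $aa^*$ is a projection in $M_k(D)$ with the same rank function as $f$, and we may take $f'=1-aa^*$. A matrix projection is a summand of a diagonal matrix of such projections $f$. So $e$ is an order unit.

For (b), the bijection is given by \eqref{e:extend}. Let $v\in V$, choose a projection $f$ with $fv=v$, and write $f=\sum a_i^*a_i$ as in (a). Then
$$\langle v,v\rangle=\sum_i\langle a_iv,a_iv\rangle,\qquad a_iv\in eV,$$
and the vectors $a_iv$ all vanish only if $v=0$.

For (c), boundedness follows from Proposition \ref{p:arch}. By (b), every $*$-representation of $D$ on a Hilbert space is of the form $eV$ for a unitary representation $V$ of $G$. So the maximal $C^*$-norm of $D$ is the restriction of the norm of $C^*(G)$, and the completion is $eC^*(G)e$. This is a full corner in the closure of $\CH^\fS$, which is a direct summand of $C^*(G)$. Passing to a full corner induces a homeomorphism of spectra.
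\end{proof}

\section{Unitary correspondences}\label{sec:6}

\subsection{}\label{s:existence}
The following existence theorem is needed only when the given cover is not primitive.

\begin{theorem}[\cite{N1,N2}; \cite{KY,Fi} in the tame case]\label{t:exist}
Every Bernstein component of $G$ has a type which is a primitive cover.
\end{theorem}

The cover is that of \cite[Theorem 1.2]{N1}. Let us explain why it is primitive. Its multiplicity in a representation $V$ is the multiplicity in $V_P$ of an $\fs_L$-type $(J_L^0,\la_L^0)$, see \cite[\S1.4]{N1} and \cite[Proposition 4.1]{N2}. The latter type is primitive by \cite[\S2.3]{N2}. For any $\fs_L$-type, the multiplicity of $\rho_L$ in $\sigma$ is the length of $\cInd_{J_L}^{L^1}\rho_L$, multiplied by the common multiplicity of the constituents of $\sigma|_{L^1}$. So primitivity can be read from multiplicities.

\begin{proof}[Proof of Theorem \ref{t:main}]
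The multiplicity of $\rho_L$ is the same in all unramified twists of $\sigma$. Property (C1) holds for every cover. It shows that $\rk e_\rho$ is a positive integer multiple of the function
$$V\longmapsto\text{length of the $\fs_L$-component of }V_P .$$
So the idempotents attached to all covers for $\fs$ have proportional rank functions. Being an order unit depends only on the rank function, up to a positive rational factor. By Proposition \ref{p:unit}, together with Theorem \ref{t:exist} if $(J,\rho)$ is not primitive, $e_\rho$ is an order unit. Now apply Theorem \ref{t:unit}.
\end{proof}

\subsection{}
As in \cite{BC}, one can compare two groups through a common Hecke algebra. Let $C^*(G)^\fs$ be the closure of $\CH^\fs$ in the full group $C^*$-algebra.

\begin{corollary}
Let $(J,\rho)$ and $(J',\rho')$ be covers of supercuspidal types, for components $\fs$ of $G$ and $\fs'$ of $G'$. The two groups may be defined over different fields. Suppose that $\CH(G,\rho)$ and $\CH(G',\rho')$ are $*$-isomorphic. Then the resulting equivalence $\fR^\fs(G)\cong\fR^{\fs'}(G')$ preserves unitarity on all objects. The algebras $C^*(G)^\fs$ and $C^*(G')^{\fs'}$ are strongly Morita equivalent, and the two unitary duals are homeomorphic.
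\end{corollary}

\begin{proof}
The first claim is Theorem \ref{t:main}(b). By part (c), the enveloping $C^*$-algebra of the common Hecke algebra is a full corner in both $C^*$-algebras.
\end{proof}

This applies to the ramified principal series of \cite{Ro} when the associated endoscopic group is connected, and to the reduction of a component to depth zero in \cite{AFMO}. In these cases the bijections of unitary duals obtained from \cite{BC} and \cite{C2} are therefore homeomorphisms for the Fell topology. In particular, they match the isolated unitary representations.

\end{document}
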